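\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\sbvp}{\mathrm{SBV}^p}
\newcommand{\gsbvp}{\mathrm{GSBV}^p}
\DeclareMathOperator{\dist}{dist}

\title[A short derivation of the brittle membrane energy]{A short derivation of the brittle membrane energy in finite elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

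\begin{document}

\begin{abstract}
We give a short proof of the theorem of Almi, Reggiani, and Solombrino on the membrane limit of a brittle elastic film with positive Jacobian. It rests on two elementary facts: (i) the relaxed membrane energy is attained in the limit by discontinuous piecewise affine maps whose gradients are in general position, and (ii) such a map can be thickened with positive Jacobian once small discs around its vertices have been cut out. No approximation by immersions, change of variables on the cracked domain, or iterated lamination is needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the membrane limit of a thin brittle body whose deformations preserve orientation. For stored energies with polynomial growth, the membrane model was derived by $\Gamma$-convergence in \cite{LDR}, and fracture was included in \cite{Bab,BF}. Constraints on the Jacobian were treated, in the absence of cracks, in \cite{AHM06,AHM08,BB97,CD}. Almi, Reggiani, and Solombrino \cite{ARS} were the first to combine fracture with the constraint of positive Jacobian. Our purpose is to give a simpler proof of their theorem.

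Let $\Sigma\subset\R^2$ be a bounded open set with Lipschitz boundary, let $1<p<\infty$, and put $\Sigma_1:=\Sigma\times(-\frac12,\frac12)$. After rescaling to $\Sigma_1$, the Griffith energy per unit thickness of a film of thickness $\rho>0$ is
\begin{equation}\label{e:Erho}
\E_\rho(u):=\int_{\Sigma_1}W\Big(\nabla_\alpha u\,\Big|\,\frac1\rho\partial_3u\Big)\,dx+\int_{J_u}\psi_\rho(\nu_u)\,d\Hs^2
\qquad\text{for }u\in\gsbvp(\Sigma_1,\R^3),
\end{equation}
where $\nabla_\alpha u:=(\partial_1u|\partial_2u)$ and $\psi_\rho(\nu):=|(\nu_1,\nu_2,\nu_3/\rho)|$. We set $\E_\rho:=+\infty$ on the rest of the space $L^0(\Sigma_1,\R^3)$ of measurable maps. The hypotheses of \cite{ARS} on $W\colon\M^{3\times3}\to[0,+\infty]$ are:
\begin{itemize}
\item[($H_1$)] $W$ is continuous;
\item[($H_2$)] $W(RF)=W(F)$ for all $F$ and all $R\in SO(3)$;
\item[($H_3$)] $W(F)<+\infty$ if and only if $\det F>0$;
\item[($H_4$)] $W(F)\ge C_1|F|^p-1/C_1$ for some $C_1>0$ and all $F$;
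\item[($H_5$)] for each $\delta>0$ there is $c_\delta>0$ with $W(F)\le c_\delta(1+|F|^p)$ whenever $\det F\ge\delta$.
\end{itemize}
Let $\Q W_0$ be the quasiconvex envelope of the reduced density
\begin{equation}\label{e:W0}
W_0(A):=\inf_{\xi\in\R^3}W(A|\xi),\qquad A\in\M^{3\times2},
\end{equation}
and let $\mathcal A$ be the set of maps in $\gsbvp(\Sigma_1,\R^3)$ that do not depend on $x_3$. Then \cite[Theorem 4.1]{ARS} states that $\E_\rho$ (denoted there by $\rho^{-1}\mathcal G_\rho$) $\Gamma$-converges, with respect to convergence in measure, to
\begin{equation}\label{e:E0}
\E_0(u):=\begin{cases}\displaystyle\int_{\Sigma_1}\Q W_0(\nabla_\alpha u)\,dx+\Hs^2(J_u)&\text{if }u\in\mathcal A,\\+\infty&\text{otherwise.}\end{cases}
\end{equation}

The difficulty lies in the upper bound. The usual recovery sequence $u+\rho x_3b$ of \cite{LDR} calls for a field $b$ that is continuous off the crack and satisfies $\det(\nabla u|b)>0$. In \cite{ARS}, following \cite{AHM08}, this is arranged by approximating $u$ with immersions, by means of a theorem of Gromov and Eliashberg \cite{GE}. That theorem applies on regular domains. The crack is therefore first split into pieces made of one or two segments, and these are opened by suitable homeomorphisms. A rank condition on Clarke subdifferentials is then carried through discretization, composition, smoothing, and the iterated laminates that generate the rank-one convex envelope of $W_0$. Melillo and Reggiani \cite{MR} have recently extended this scheme to cohesive energies and to incompressible materials. Approximation by immersions also enters the Young measure description of uncracked membranes in \cite{NPP}.

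We start from the observation that immersions are unnecessary for a material that can break. Let $u$ be piecewise affine, possibly discontinuous, with gradients of rank two. Along an edge between two faces with unit normals $n$ and $n'$, the vector $b=n+n'$ gives a positive determinant on both sides unless $n'=-n$. This exception disappears when a generic linear map is added to $u$ (Lemma~\ref{l:generic}). The only obstruction left is at the vertices, where the normals need not lie in an open half-space. But the vertices are finite in number, so cutting out a disc of radius $r$ around each of them costs an energy $O(r)$ (Proposition~\ref{p:thick}). The map $u$ is never smoothed, and the geometry of its crack plays no role.

This bounds the $\Gamma$-limsup in terms of $W_0$. Since local injectivity does not have to be preserved, the passage to $\Q W_0$ also becomes short. One explicit test function, built from two families of pyramids, lets us replace $W_0$ by a truncation with standard growth (Lemma~\ref{l:fold}). The same lemma yields the properties of $\Q W_0$ needed for the lower bound.

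We rely on three classical results: Dacorogna's formula for finite integrands, the closure and lower semicontinuity theorem in $\gsbvp$ under standard growth, and the Cortesani--Toader density theorem. None of them involves a constraint on the rank or on the determinant. We use no lemma of \cite{ARS} and no relaxation theorem for singular integrands.

Several ingredients have precedents. Anza Hafsa and Mandallena \cite[Sections 3 and 4]{AHM06} thicken piecewise affine maps without smoothing them under the weaker constraint $\det\ne0$, for which one constant vector is transverse to all faces. Step~2 in the proof of Proposition~\ref{p:thick} is their cut-off argument. Transverse fields on polyhedral manifolds are classical in topology \cite{Wh}. The $p$-growth of the envelopes of $W_0$ was established in \cite{AHM07,BB00}, and pyramids on an exhausting family of sets are a standard device for differential inclusions \cite{DM}. The replacement of nearly degenerate affine pieces by folded ones also appears in \cite{NPP}, where it is based on Brehm's extension theorem. What we add is the use of general position together with the cuts at the vertices, and the resulting direct route to $\Q W_0$.

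\section{Notations and Preliminaries}

\subsection{Notations}
Points of $\R^3$ are written $x=(x',x_3)$. The symbol $B_r(z)$ denotes an open disc in $\R^2$, with $B_1:=B_1(0)$, and $|V|$ is the Lebesgue measure of $V$. A matrix $A$ has Euclidean norm $|A|$ and columns $A^i$. For $A\in\M^{3\times2}$ we put $N(A):=A^1\wedge A^2$. Thus
\[
\det(A|\xi)=N(A)\cdot\xi,
\]
and $|N(A)|$ is the product of the two singular values of $A$. If $V\subset\R^2$ is bounded and open, $W^{1,\infty}_0(V,\R^3)$ is the space of Lipschitz maps on $\R^2$ that vanish outside $V$. As in \cite{ARS}, the quasiconvex envelope of a Borel function $f\colon\M^{3\times2}\to[0,+\infty]$ is
\begin{equation}\label{e:Q}
\Q f(A):=\inf\Big\{\frac1{|B_1|}\int_{B_1}f(A+\nabla\varphi)\,dx:\ \varphi\in W_0^{1,\infty}(B_1,\R^3)\Big\}.
\end{equation}

Throughout the paper $W$ satisfies ($H_1$)--($H_5$). The following facts are well known, see \cite{AHM08}.

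\begin{lem}\label{l:W0}
The infimum in \eqref{e:W0} is attained, and $W_0\colon\M^{3\times2}\to[0,+\infty]$ is continuous. Moreover, $W_0(A)<+\infty$ if and only if $N(A)\neq0$, and
\begin{equation}\label{e:growth}
W_0(A)\le 2c_1(1+|A|)^p\qquad\text{if }|N(A)|\ge1,
\end{equation}
where $c_1$ is the constant in \textnormal{($H_5$)} for $\delta=1$.
\end{lem}

\begin{proof}
As an infimum of continuous functions, $W_0$ is upper semicontinuous. If $A_j\to A$ and $W(A_j|\xi_j)$ is bounded, then a subsequence of $\xi_j$ converges by ($H_4$). With ($H_1$), this gives both attainment and lower semicontinuity. The finiteness criterion follows from ($H_3$). For \eqref{e:growth}, apply ($H_5$) to $(A|\xi)$ with $\xi=N(A)/|N(A)|$.
\end{proof}

\subsection{Piecewise Affine Maps}

\begin{defn}\label{d:P}
A map $u\colon\R^2\to\R^3$, defined almost everywhere, belongs to $\PA$ if there are finitely many straight lines such that $u$ is affine on each connected component of the complement of their union. These components are the \emph{cells}. The points lying on two or more of the lines are the \emph{vertices}. For a bounded open set $V\subset\R^2$ we put $\PA_0(V):=\PA\cap W_0^{1,\infty}(V,\R^3)$.
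\end{defn}

Maps in $\PA$ may be discontinuous, and $\PA$ is a vector space. It contains every map that is affine on each of finitely many disjoint triangles and zero elsewhere, as one sees by prolonging the sides.

\begin{lem}\label{l:dac}
Let $f\colon\M^{3\times2}\to[0,+\infty)$ be continuous. Then $\Q f$ is quasiconvex and continuous. For every $A\in\M^{3\times2}$, every bounded open set $V\subset\R^2$, and every $\varepsilon>0$, there is $\psi\in\PA_0(V)$ with $|\psi|\le\varepsilon$ and
\[
\int_Vf(A+\nabla\psi)\,dx\le(\Q f(A)+\varepsilon)|V|.
\]
\end{lem}

\begin{proof}
The first assertion is Dacorogna's theorem \cite[Theorems 6.9 and 5.3]{Dac}. For the second, take a competitor $\varphi$ in \eqref{e:Q} with mean energy less than $\Q f(A)+\varepsilon$. Replace it by $t\varphi(\cdot/t)$ with $t<1$ close to $1$, mollify, and interpolate on a fine uniform triangulation. In each approximation the gradients stay bounded and converge in measure, so we may assume $\varphi\in\PA_0(B_1)$. Now choose finitely many small disjoint discs $B_{s_i}(z_i)\subset V$ that cover $V$ up to a set of sufficiently small measure, and put $\psi:=\sum_is_i\varphi((\cdot-z_i)/s_i)$.
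\end{proof}

\subsection{Semicontinuity and Density in GSBV}
We follow \cite{AFP} for the spaces $\mathrm{SBV}$ and $\mathrm{GSBV}$, the approximate gradient $\nabla u$, the jump set $J_u$, and its normal $\nu_u$. On an open subset of $\R^n$, the superscript $p$ means that $\nabla u\in L^p$ and $\Hs^{n-1}(J_u)<+\infty$. We identify $\mathcal A$ with $\gsbvp(\Sigma,\R^3)$, so that
\[
\E_0(u)=\int_\Sigma\Q W_0(\nabla u)\,dx+\Hs^1(J_u)\qquad\text{for }u\in\mathcal A.
\]
A map $u\in\PA$ restricts to an element of $\sbvp(\Sigma,\R^3)$, and $J_u$ always denotes its jump set in $\Sigma$.

Fix $T\in C^1_c(\R^3,\R^3)$ with $T(z)=z$ for $|z|\le1$, and put $T_m(z):=mT(z/m)$. If $\Omega$ is bounded and $u\in\gsbvp(\Omega,\R^3)$, then $T_m(u)\in\sbvp\cap L^\infty$, and its jump set is contained in $J_u$ up to a null set. Moreover, $T_m(u)\to u$ a.e.\ and $\nabla(T_m(u))\to\nabla u$ in $L^p$ as $m\to\infty$.

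The next theorem is due to Ambrosio and, in this generality, to Kristensen. See \cite[Theorem 4.36]{AFP} for the closure and the surface term, and \cite{Amb,Kri} or \cite[Theorem 2.8]{DFT} for the bulk term.

\begin{thm}\label{t:lsc}
Let $u_j\in\gsbvp(\Sigma_1,\R^3)$ converge in measure to $u\in L^0(\Sigma_1,\R^3)$, with $\|\nabla u_j\|_{L^p}+\Hs^2(J_{u_j})$ bounded. Then $u\in\gsbvp(\Sigma_1,\R^3)$, and
\[
\Hs^2(J_u)\le\liminf_{j\to\infty}\Hs^2(J_{u_j}),\qquad
\int_{\Sigma_1}g(\nabla u)\,dx\le\liminf_{j\to\infty}\int_{\Sigma_1}g(\nabla u_j)\,dx
\]
for every quasiconvex $g\colon\M^{3\times3}\to\R$ such that $C^{-1}|F|^p-C\le g(F)\le C(1+|F|^p)$ for some $C>0$.
\end{thm}

We use the density theorem of Cortesani and Toader \cite{CT} in the following form.

\begin{thm}\label{t:density}
For every $u\in\gsbvp(\Sigma,\R^3)$ there are $u_j\in\PA$ such that $u_j\to u$ in measure on $\Sigma$, $\nabla u_j\to\nabla u$ in $L^p(\Sigma,\M^{3\times2})$, and $\limsup_j\Hs^1(J_{u_j})\le\Hs^1(J_u)$.
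\end{thm}

Up to truncation, this statement is contained in \cite[Theorem 1.1 and Corollary 2.2]{CFI}. The Appendix shows that it already follows from \cite{CT} by affine interpolation.

\section{Approximation Results with a General Position Condition}

A finite set $\Ss\subset\M^{3\times2}$ is \emph{in general position} if its elements have rank two and pairwise different images, that is,
\[
N(A)\ne0\quad\text{for all }A\in\Ss,\qquad N(A)\wedge N(B)\neq0\quad\text{for all distinct }A,B\in\Ss.
\]
Let $\PA^*$ be the class of those $u\in\PA$ for which the set of values of $\nabla u$ on the cells is in general position. Different cells may carry the same gradient. This section shows that $\E_0$ can be recovered from the unrelaxed energy on $\PA^*$.

\begin{thm}\label{t:approx}
Let $K:=2\cdot4^pc_1$.
\begin{itemize}
\item[\textnormal{(i)}] $\Q W_0$ is quasiconvex and continuous, and $C_1|A|^p-1/C_1\le\Q W_0(A)\le K(1+|A|)^p$.
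\item[\textnormal{(ii)}] For every $u\in\gsbvp(\Sigma,\R^3)$ there are $u_j\in\PA^*$ with $u_j\to u$ in measure on $\Sigma$ and
\[
\limsup_{j\to\infty}\Big(\int_\Sigma W_0(\nabla u_j)\,dx+\Hs^1(J_{u_j})\Big)\le\E_0(u).
\]
\end{itemize}
\end{thm}

Part (i) is known \cite{AHM07}, but it comes here at no extra cost. The proof uses two lemmas.

\begin{lem}\label{l:generic}
If $\Ss\subset\M^{3\times2}$ is finite, then $\Ss+E$ is in general position for a.e.\ $E\in\M^{3\times2}$.
\end{lem}

\begin{proof}
The maps $E\mapsto N(A+E)$ and $E\mapsto N(A+E)\wedge N(B+E)$ are polynomial. It therefore suffices to check that they do not vanish identically when $A\ne B$. This is clear for the first. For the second, pick a matrix $X$ of rank two whose image does not contain the image of $B-A$, and take $E=tX-A$. For large $t$, both $A+E=tX$ and $B+E=tX+(B-A)$ have rank two, and their images differ.
\end{proof}

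The second lemma compares $W_0$ with its truncation
\begin{equation}\label{e:f}
f(A):=\min\{W_0(A),\,K(1+|A|)^p\},
\end{equation}
which is finite and continuous by Lemma~\ref{l:W0}.

\begin{lem}\label{l:fold}
Let $A\in\M^{3\times2}$, let $V\subset\R^2$ be bounded and open, and let $\varepsilon>0$. There is $\varphi\in W^{1,\infty}_0(V,\R^3)$ with the following properties:
\begin{itemize}
\item[\textnormal{(i)}] $|\varphi|\le2\varepsilon$ and $\int_VW_0(A+\nabla\varphi)\,dx\le(\Q f(A)+\varepsilon)|V|$;
\item[\textnormal{(ii)}] there are $\varphi_k\in\PA_0(V)$, with gradients in a finite set independent of $k$, such that $\varphi_k\to\varphi$ and $\nabla\varphi_k\to\nabla\varphi$ almost everywhere.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1:} Given $B\in\M^{3\times2}$ and a bounded open set $U$, we construct $w\in W_0^{1,\infty}(U,\R^3)$ which has property (ii) on $U$ and satisfies
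\begin{equation}\label{e:w}
|w|\le\varepsilon,\qquad W_0(B+\nabla w)\le f(B)\quad\text{a.e.\ in }U.
\end{equation}
If $W_0(B)=f(B)$, take $w=0$. Otherwise $f(B)=K(1+|B|)^p$. Fill $U$, up to a null set, with a sequence of disjoint open squares $S_i\subset U$ with sides parallel to the axes. Independently, fill it with a sequence of disjoint open squares $S_i'\subset U$ rotated by $\pi/4$. Define
\[
h:=\sum_i\dist(\cdot,\R^2\setminus S_i),\qquad h':=\sum_i\dist(\cdot,\R^2\setminus S'_i),\qquad w:=2(1+|B|)\,(h,h',0).
\]
Each summand is a pyramid with four triangular faces. The functions $h$ and $h'$ are $1$-Lipschitz and vanish outside $U$. We take the squares so small that $|w|\le\varepsilon$. Almost everywhere in $U$,
\[
\nabla h\in\{(\pm1,0),(0,\pm1)\},\qquad\nabla h'\in\big\{\tfrac1{\sqrt2}(\pm1,\pm1)\big\}.
\]
The Gram matrix of these two unit vectors has eigenvalues $1\pm1/\sqrt2$, both larger than $1/4$. Hence $|\nabla w\,z|\ge(1+|B|)|z|$, and so $|(B+\nabla w)z|\ge|z|$, for all $z\in\R^2$. Also $|\nabla w|=2\sqrt2(1+|B|)$. It follows that
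\[
|N(B+\nabla w)|\ge1,\qquad1+|B+\nabla w|\le4(1+|B|)\qquad\text{a.e.\ in }U,
\]
and \eqref{e:growth} gives \eqref{e:w}.

Keeping only the first $k$ terms of both sums, we obtain maps $w_k\in\PA_0(U)$ whose gradients lie in a fixed set of $25$ matrices. Almost every point of $U$ has a neighbourhood on which $w_k=w$ for all large $k$. Thus $w$ has property (ii).

\textbf{Step 2:} Let $\psi\in\PA_0(V)$ be given by Lemma~\ref{l:dac} for the function \eqref{e:f}. On each cell $P$ of $\psi$, the matrix $A+\nabla\psi$ is a constant $B_P$. For each cell meeting $V$, let $w^P$ be given by Step~1 with $B=B_P$ and $U=P\cap V$. Then $\varphi:=\psi+\sum_Pw^P$ has property (ii), because the sum is finite. Property (i) holds because $W_0(A+\nabla\varphi)\le f(A+\nabla\psi)$ a.e.\ in $V$.
\end{proof}

The maps $\varphi_k$ may have infinite energy. However, their gradients lie in one finite set, so a single perturbation from Lemma~\ref{l:generic} corrects all of them at once.

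\begin{proof}[Proof of Theorem \ref{t:approx}]
Since $f\le W_0$, we have $\Q f\le\Q W_0$. Lemma~\ref{l:fold}(i) with $V=B_1$ gives the opposite inequality, so
\[
\Q W_0=\Q f.
\]
Now (i) follows from Lemma~\ref{l:dac}, from $\Q f\le f$, and from ($H_4$) with Jensen's inequality.

By (i), the integral $\int_\Sigma\Q W_0(\nabla u)\,dx$ is continuous under strong $L^p$ convergence of $\nabla u$. By Theorem~\ref{t:density} and a diagonal argument, it is then enough to prove (ii) for $u\in\PA$.

Fix $\varepsilon>0$. For each cell $P$ of $u$ meeting $\Sigma$, let $\varphi^P$ and $\varphi^P_k$ be given by Lemma~\ref{l:fold} with $A=\nabla u|_P$ and $V=P\cap\Sigma$. Put
\[
v:=u+\sum_P\varphi^P,\qquad v_k:=u+\sum_P\varphi_k^P\in\PA.
\]
Then $v_k\to v$ and $\nabla v_k\to\nabla v$ a.e., and
\begin{equation}\label{e:v}
|v-u|\le2\varepsilon,\qquad\int_\Sigma W_0(\nabla v)\,dx\le\int_\Sigma\Q W_0(\nabla u)\,dx+\varepsilon|\Sigma|.
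\end{equation}
All the $\nabla v_k$, and hence $\nabla v$, take their values a.e.\ in one finite set $\Ss$. By Lemma~\ref{l:generic} there are matrices $E_l\to0$ such that $\Ss+E_l$ is in general position. The maps
\[
v_{l,k}(x):=v_k(x)+E_lx
\]
belong to $\PA^*$. Their jump set is $J_u$, because $v_{l,k}-u$ is continuous. Moreover,
\[
\lim_{l\to\infty}\lim_{k\to\infty}\int_\Sigma W_0(\nabla v_{l,k})\,dx=\lim_{l\to\infty}\int_\Sigma W_0(\nabla v+E_l)\,dx=\int_\Sigma W_0(\nabla v)\,dx.
\]
The first equality holds by dominated convergence, since for fixed $l$ the function $W_0$ is finite on the finite set $\Ss+E_l$. The second holds because $W_0$ is continuous and $\nabla v$ takes finitely many values. In the same iterated limit, $v_{l,k}\to v$ in measure on $\Sigma$. In view of \eqref{e:v}, we obtain (ii) by choosing first $\varepsilon$ small, then $l$ large, and then $k$ large.
\end{proof}

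\section{Dimension Reduction under the Determinant Constraint}

\subsection{Statement of the Main Result}

\begin{thm}[Almi--Reggiani--Solombrino]\label{t:main}
Let $\Sigma\subset\R^2$ be a bounded open set with Lipschitz boundary, let $1<p<\infty$, and let $W$ satisfy \textnormal{($H_1$)--($H_5$)}. As $\rho\to0$, the functionals $\E_\rho$ in \eqref{e:Erho} $\Gamma$-converge in $L^0(\Sigma_1,\R^3)$, with respect to convergence in measure, to the functional $\E_0$ in \eqref{e:E0}.
\end{thm}

From now on $\rho$ runs through an arbitrary sequence in $(0,1]$ tending to $0$. Given Theorem~\ref{t:approx}(i), the lower bound follows the standard argument, as in \cite{ARS,BF}.

\begin{prop}\label{p:liminf}
If $u_\rho\to u$ in measure on $\Sigma_1$, then $\E_0(u)\le\liminf_{\rho\to0}\E_\rho(u_\rho)$.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that the liminf is a limit and that the energies are bounded. Since $\psi_\rho(\nu)\ge\max\{1,|\nu_3|/\rho\}$ for unit vectors $\nu$, hypothesis ($H_4$) gives
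\[
\|\nabla u_\rho\|_{L^p}+\Hs^2(J_{u_\rho})\le C,\qquad\|\partial_3u_\rho\|_{L^p}+\int_{J_{u_\rho}}|(\nu_{u_\rho})_3|\,d\Hs^2\le C\rho.
\]
By Theorem~\ref{t:lsc}, $u\in\gsbvp(\Sigma_1,\R^3)$. For each $m$, the distributional derivative of $T_m(u_\rho)$ with respect to $x_3$ satisfies
\[
|D_3(T_m(u_\rho))|(\Sigma_1)\le\|\nabla T_m\|_{\infty}\|\partial_3u_\rho\|_{L^1}+2\|T_m\|_\infty\int_{J_{u_\rho}}|(\nu_{u_\rho})_3|\,d\Hs^2\longrightarrow0.
\]
Hence $D_3(T_m(u))=0$ for all $m$, and so $u\in\mathcal A$.

Let $g(F):=\Q W_0(F^1|F^2)+|F^3|^p$. The first term is quasiconvex on $\M^{3\times3}$ by Theorem~\ref{t:approx}(i) and Fubini's theorem, and the second is convex. The bounds in Theorem~\ref{t:approx}(i) allow us to apply Theorem~\ref{t:lsc} to $g$. As $\partial_3u_\rho\to0$ in $L^p$, we obtain
\[
\E_0(u)\le\liminf_{\rho\to0}\Big(\int_{\Sigma_1}\Q W_0(\nabla_\alpha u_\rho)\,dx+\Hs^2(J_{u_\rho})\Big)\le\liminf_{\rho\to0}\E_\rho(u_\rho),
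\]
where the last step uses $\Q W_0(A)\le W_0(A)\le W(A|\xi)$.
\end{proof}

\subsection{An intermediate step: thickening a map in general position}
Let $\E'':=\Gamma\text{-}\limsup_{\rho\to0}\E_\rho$. This functional is lower semicontinuous with respect to convergence in measure \cite[Proposition 6.8]{DalMaso}.

\begin{prop}\label{p:thick}
For every $u\in\PA^*$,
\[
\E''(u)\le\int_\Sigma W_0(\nabla u)\,dx+\Hs^1(J_u).
\]
\end{prop}

\begin{proof}
Let $Z$ be the finite set of vertices of $u$, and let $q$ be its cardinality. For each cell $P$, put $A_P:=\nabla u|_P$ and $n_P:=N(A_P)/|N(A_P)|$. By general position, two such normals are either equal or linearly independent. In particular,
\begin{equation}\label{e:normals}
1+n_P\cdot n_{P'}>0\qquad\text{for all cells }P,P'.
\end{equation}

\textbf{Step 1:} We construct $b_0\in C^\infty(\R^2\setminus Z,\R^3)$ such that
\begin{equation}\label{e:transverse}
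\det(A_P|b_0(x))>0\qquad\text{for every cell $P$ and every }x\in\overline P\setminus Z.
\end{equation}
A point $y\notin Z$ lies on at most one of the lines in Definition~\ref{d:P}, hence in the closure of one or two cells. Let $\xi_y$ be the sum of their normals. By \eqref{e:normals}, $n_P\cdot\xi_y>0$ whenever $y\in\overline P$. Let $O_y\subset\R^2\setminus Z$ be an open neighbourhood of $y$ that meets the closure of no other cell. Take a smooth locally finite partition of unity $(\chi_i)$ on $\R^2\setminus Z$ with $\operatorname{supp}\chi_i\subset O_{y_i}$, and put $b_0:=\sum_i\chi_i\xi_{y_i}$. If $x\in\overline P$ and $\chi_i(x)>0$, then $y_i\in\overline P$. This proves \eqref{e:transverse}.

\textbf{Step 2:} We make the field almost optimal. Fix $r>0$ and let $D:=\bigcup_{z\in Z}B_r(z)$. By Lemma~\ref{l:W0} there are $\zeta_P\in\R^3$ with $W(A_P|\zeta_P)=W_0(A_P)<+\infty$, and therefore $\det(A_P|\zeta_P)>0$. The determinant is linear in the last column, so
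\[
\mathcal K:=\bigcup_P\big\{\big(A_P\,\big|\,(1-t)b_0(x)+t\zeta_P\big):\ x\in(\overline P\cap\overline\Sigma)\setminus D,\ t\in[0,1]\big\}
\]
is a compact subset of $\{\det>0\}$. By ($H_1$) and ($H_3$), $W$ is bounded and uniformly continuous on a neighbourhood of $\mathcal K$. For cut-off functions $\theta_P\in C_c^\infty(P,[0,1])$, put
\[
b:=b_0+\sum_P\theta_P(\zeta_P-b_0)\in C^\infty(\R^2\setminus Z,\R^3).
\]
Whatever the choice of the $\theta_P$, we have $(\nabla u|b)\in\mathcal K$ a.e.\ in $\Sigma\setminus D$. Moreover, $W(\nabla u|b)=W_0(\nabla u)$ where some $\theta_P$ equals $1$. Choosing each $\theta_P$ equal to $1$ on all of $P\cap\Sigma$ except a set of small measure, we get
\begin{equation}\label{e:b}
\int_{\Sigma\setminus D}W(\nabla u|b)\,dx\le\int_\Sigma W_0(\nabla u)\,dx+r.
\end{equation}

\textbf{Step 3:} We cut out the discs and leave the material in them undeformed:
\[
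u_\rho(x',x_3):=\begin{cases}u(x')+\rho x_3b(x')&\text{if }x'\in\Sigma\setminus D,\\(x',\rho x_3)&\text{if }x'\in\Sigma\cap D.\end{cases}
\]
The field $b$ is smooth near the compact set $\overline\Sigma\setminus D$. Hence $u_\rho\in\sbvp(\Sigma_1,\R^3)$, and up to an $\Hs^2$-null set its jump set lies in $(J_u\cup\partial D)\times(-\frac12,\frac12)$. The normal to this set is horizontal, so
\[
\int_{J_{u_\rho}}\psi_\rho(\nu_{u_\rho})\,d\Hs^2\le\Hs^1(J_u)+2\pi rq.
\]
Over $\Sigma\cap D$, the scaled gradient $(\nabla_\alpha u_\rho|\frac1\rho\partial_3u_\rho)$ is the identity matrix $I$. Over $\Sigma\setminus D$ it equals $(\nabla u+\rho x_3\nabla b\,|\,b)$, which converges uniformly to $(\nabla u|b)\in\mathcal K$ as $\rho\to0$. The maps $u_\rho$ converge uniformly to the map $u^r$ equal to $u$ over $\Sigma\setminus D$ and to $(x',0)$ over $\Sigma\cap D$. With \eqref{e:b}, this gives
\[
\E''(u^r)\le\limsup_{\rho\to0}\E_\rho(u_\rho)\le\int_\Sigma W_0(\nabla u)\,dx+\Hs^1(J_u)+r+\pi r^2q\,W(I)+2\pi rq.
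\]
Finally, $q$ does not depend on $r$, and $u^r\to u$ in measure as $r\to0$. The lower semicontinuity of $\E''$ concludes the proof.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
The $\Gamma$-liminf inequality is Proposition~\ref{p:liminf}. The inequality $\E''(u)\le\E_0(u)$ is trivial for $u\notin\mathcal A$. For $u\in\mathcal A$, take $u_j\in\PA^*$ as in Theorem~\ref{t:approx}(ii). By the lower semicontinuity of $\E''$ and Proposition~\ref{p:thick},
\[
\E''(u)\le\liminf_{j\to\infty}\E''(u_j)\le\limsup_{j\to\infty}\Big(\int_\Sigma W_0(\nabla u_j)\,dx+\Hs^1(J_{u_j})\Big)\le\E_0(u).\qedhere
\]
\end{proof}

\begin{rem}
Hypothesis ($H_2$) was never used, and ($H_5$) was used only for $\delta=1$, in \eqref{e:growth}. Theorem~\ref{t:main} therefore holds under these weaker assumptions. On the other hand, the recovery sequences above may contain short cracks even when $u$ has none. The argument is thus specific to fracture, and it does not reprove the Sobolev result of \cite{AHM08}.
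\end{rem}

\section{Appendix}

We deduce Theorem~\ref{t:density} from \cite[Theorem 3.1]{CT}, which for an open square $R\subset\R^2$ gives the following. For every $u\in\sbvp(R,\R^3)\cap L^\infty$ there are $v_j\in\sbvp(R,\R^3)$, and sets $L_j\subset\overline R$ made of finitely many closed segments, such that:
\begin{itemize}
\item[(a)] $J_{v_j}=L_j\cap R$ up to an $\Hs^1$-null set, and $v_j\in W^{2,\infty}(R\setminus L_j,\R^3)$;
\item[(b)] $v_j\to u$ in $L^1$ and $\nabla v_j\to\nabla u$ in $L^p$;
\item[(c)] $\limsup_j\Hs^1(J_{v_j}\cap\overline U)\le\Hs^1(J_u\cap\overline U)$ for every open $U\Subset R$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:density}]
Using the truncations $T_m$, we may assume that $u\in\sbvp(\Sigma,\R^3)\cap L^\infty$. Fix an open square $R\Supset\Sigma$. By reflection in bi-Lipschitz boundary charts and a partition of unity, extend $u$ to a map in $\sbvp(R,\R^3)\cap L^\infty$ whose two traces on $\partial\Sigma$ agree. Then $\Hs^1(J_u\cap\partial\Sigma)=0$. Take $v_j$ and $L_j$ as above. By (a) and (c) with $U=\Sigma$,
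\[
\limsup_{j\to\infty}\Hs^1(L_j\cap\Sigma)\le\Hs^1(J_u\cap\Sigma).
\]

Fix $j$ and triangulate $\overline R$ so that $L_j$ is a union of edges. Refine repeatedly by joining the midpoints of the sides. On each open triangle, $v_j$ is of class $W^{2,\infty}$ and extends continuously to the closure. Replace it there by the affine interpolant of this extension at the three corners. Extended by zero outside $R$, the resulting map belongs to $\PA$.

Across an interior edge not contained in $L_j$, the map $v_j$ is continuous, so the two interpolants agree on that edge. The jump set in $\Sigma$ of the interpolated map therefore lies in $L_j\cap\Sigma$, up to finitely many points. Since the triangles have finitely many shapes, the interpolants and their gradients converge in $L^\infty(R)$ to $v_j$ and $\nabla v_j$ as the mesh is refined. A diagonal argument and (b) complete the proof.
\end{proof}

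\end{document}
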